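# A short proof of the topological expansion of unitary matrix integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buc-d'Alché proved that the cumulants of a perturbative unitary multi-matrix model have an expansion in $1/N^2$ whose coefficients enumerate maps of unitary type, on a domain of couplings that does not depend on the order. We give a short proof. A geometric series expands all moments at once, and a Cauchy estimate identifies the coefficients with those of the Haar case. We need no Tutte equations, no bounds on sums over maps, no equations for cumulants and no concentration of measure. The domain is explicit, and the error bound holds for every $N$.

## 1. The theorem

### The model

Consider words in the *unitary letters* $u_1^{\pm1},\dots,u_n^{\pm1}$ and the *deterministic letters* $a_1,a_1^*,\dots,a_p,a_p^*$. Words are not reduced. The *degree* $|w|$ is the number of unitary letters of $w$. We evaluate words at $U\in\mathbb U(N)^n$ and at fixed $N\times N$ matrices $A=(A_1,\dots,A_p)$, and write $\operatorname{tr}=\frac1N\operatorname{Tr}$.

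Fix words $q_1,\dots,q_k$. For $z\in\mathbb C^k$ put
$$
V_z=\sum_{i=1}^k z_iq_i,\qquad Z(z)=\int e^{N\operatorname{Tr}V_z}\,dU,\qquad
\mathbb E_zF=\frac1{Z(z)}\int F\,e^{N\operatorname{Tr}V_z}\,dU,
$$
where $dU$ is Haar measure. The functional $\mathbb E_z$ is defined whenever $Z(z)\ne0$. Its cumulants are
$$
\operatorname{cum}_z(X_1,\dots,X_l)
=\partial_{t_1}\cdots\partial_{t_l}\big|_{t=0}\log\mathbb E_ze^{\sum_j t_jX_j}
=\sum_{\Pi}(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{S\in\Pi}\mathbb E_z\prod_{j\in S}X_j, \tag{1}
$$
where $\Pi$ runs over the partitions of $\{1,\dots,l\}$.

We study the cumulants of $\operatorname{Tr}P_1,\dots,\operatorname{Tr}P_l$ for a tuple of words $\mathbf P=(P_1,\dots,P_l)$, $l\ge1$. A word of degree zero has constant trace, so we assume that all $q_i$ and $P_j$ have positive degree.

### Maps of unitary type

We recall the definitions of [B, §§3.2 and 5.2], using the standard encoding of maps by permutations [LZ]. Permutations are composed from right to left.

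A *map* is a finite set of half-edges with a permutation $\sigma$ and a fixed-point-free involution $\alpha$. The cycles of $\sigma$ are the vertices, with their half-edges in clockwise order. The cycles of $\alpha$ are the edges, and those of $\varphi=\sigma\alpha$ are the faces. A map need not be connected.

Move the trailing deterministic letters of each $P_j$ to its front, and number the unitary letters of $\mathbf P$ consecutively by $I=\{1,\dots,d\}$:
$$
P_1=M_1v_1\cdots M_{d_1}v_{d_1},\qquad P_2=M_{d_1+1}v_{d_1+1}\cdots M_{d_1+d_2}v_{d_1+d_2},\qquad\dots
$$
Here the $v_i$ are unitary letters and the $M_i$ have degree zero. Let
$$
\gamma=(1\,\cdots\,d_1)(d_1+1\,\cdots\,d_1+d_2)\cdots,\qquad I_c^\pm=\{i:v_i=u_c^{\pm1}\}.
$$

A (nondecreasing) *map of unitary type on $\mathbf P$* has white and black vertices, and oriented edges coloured by $1,\dots,n$. A half-edge is called white or black according to its vertex. There are three conditions.

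**(M1)** The set of white half-edges is $I$, and $\sigma|_I=\gamma$. The elements of $I_c^+$ are outgoing, those of $I_c^-$ are ingoing, and both have colour $c$.

**(M2)** Each black vertex has four half-edges of a single colour, alternately ingoing and outgoing. The black vertices of each colour are numbered $1,2,\dots$. An edge directed from black vertex $t$ to black vertex $t'$ satisfies $t<t'$.

A face with only black half-edges would give a directed cycle of black vertices, which (M2) forbids. So every face contains a white half-edge. The *label* of a half-edge $h$ is the first white half-edge among $h,\varphi^{-1}h,\varphi^{-2}h,\dots$. The *value* of a black vertex is the larger of the labels of its two outgoing half-edges.

**(M3)** In each colour, the value of a black vertex is a nondecreasing function of its number.

Maps are counted up to isomorphisms that fix $I$ and preserve all this structure.

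Let $\mathcal C$ be such a map, with $r$ black vertices and $F$ faces. Deleting the black half-edges from the cycles of $\varphi$ gives a permutation $\bar\varphi$ of $I$ with $F$ cycles. Set
$$
\operatorname{wt}(\mathcal C)=(-1)^r\prod_{(i_1\cdots i_t)\text{ cycle of }\bar\varphi}\operatorname{tr}(M_{i_1}\cdots M_{i_t}).
$$
There are $l+r$ vertices and $d/2+2r$ edges, so the Euler characteristic is
$$
\chi(\mathcal C)=l+F-d/2-r. \tag{2}
$$
Since $\chi$ is even, $(-1)^r=(-1)^{d/2+l+F}$, which is how the sign is written in [B, §5.2]. Since $F\le d$, only finitely many connected maps have a given genus $g$, that is, $\chi=2-2g$. Define
$$
\mathcal M_g(\mathbf P)=\sum_{\substack{\mathcal C\text{ connected}\\ \text{of genus }g}}\operatorname{wt}(\mathcal C),
\qquad
\mathcal M_g(\mathbf P;z)=\sum_{\mathbf m\in\mathbb N^k}\frac{z^{\mathbf m}}{\mathbf m!}\,\mathcal M_g(\mathbf q^{\mathbf m},\mathbf P),
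$$
where $\mathbf q^{\mathbf m}$ lists each $q_i$ exactly $m_i$ times. The second series is the $\mathcal M^{(g),N}_{V,l}(\mathbf P)$ of [B, §5.2]. It depends on $N$ and $A$ only through the normalized traces of words in $A$.

### Statement

Let
$$
\Omega=\Big\{z\in\mathbb C^k:\ \sum_i|z_i|\,|q_i|\,12^{|q_i|}<\tfrac14\Big\}.
$$

**Theorem.** *For every $g\ge0$ and every $\mathbf P$ there is a constant $C$, depending only on $g$, $l$ and the degrees $|P_j|$, such that the following holds for all $N\ge1$ and all $A$ with $\|A_i\|\le1$.*

1. *The power series $\mathcal M_g(\mathbf P;z)$ converges absolutely on $\Omega$, and its sum has modulus at most $C$.*
2. *If $z\in\Omega$ and $\operatorname{Tr}V_z$ is real on $\mathbb U(N)^n$, then*
$$
\Big|N^{l-2}\operatorname{cum}_z(\operatorname{Tr}P_1,\dots,\operatorname{Tr}P_l)-\sum_{h=0}^gN^{-2h}\mathcal M_h(\mathbf P;z)\Big|\le C\,N^{-2g-2}.
$$

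This contains the main theorem of [B] (Theorem 1.4 in the arXiv version), which allows polynomials $P_j$ and any sequence $A^N$ with $\sup_{N,i}\|A_i^N\|\le L$ for some $L\ge1$. Polynomials are handled by multilinearity.

To handle $L$, let $\ell(w)$ count the deterministic letters of $w$. Replace $A^N$ by $A^N/L$ and $z_i$ by $L^{\ell(q_i)}z_i$. The measure is unchanged, while the cumulant and the map series are both multiplied by $L^{-\sum_j\ell(P_j)}$. So, for real $\operatorname{Tr}V_z$, the expansion holds for all $g$, $l$ and $\mathbf P$ as soon as
$$
\|z\|_\infty<\epsilon:=\Big(4\sum_i|q_i|\,12^{|q_i|}L^{\ell(q_i)}\Big)^{-1}.
$$
As in [B], the traces of words in $A^N$ need not converge.

## 2. Previous work and what is new

Collins, Guionnet and Maurel-Segala [CGM] obtained the leading order. Guionnet and Novak [GN, Theorem 1] obtained an expansion for $l\le K$ and $g\le K-1$ under the order-dependent condition
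$$
\sum_i|z_i|<\frac7{66}\Big(\nu\,2^{(K-1)\nu}\,12^\nu\Big)^{-1},\qquad \nu=\max_i|q_i|.
$$
Buc-d'Alché [B] removed the dependence on the order and identified the coefficients with sums over maps. His is the only proof of the full statement that I know. It consists of:

- (a) the genus expansion for $V=0$;
- (b) Tutte-like equations, proved by surgery on maps;
- (c) bounds on sums over maps, proved by a multi-parameter induction;
- (d) the Dyson–Schwinger hierarchy for cumulants, the "gradient trick", and the inversion of a linearized master operator;
- (e) a priori bounds on all cumulants, taken from [GN], where they rest on concentration of measure;
- (f) two inductions on $(g,l)$, for the radius of convergence and for the error.

**What is new is the proof.** We keep only (a), which we reprove briefly in Section 4. Steps (b)–(f) are replaced by two elementary norm estimates, a geometric series and a Cauchy estimate.

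The point is to expand moments, which satisfy a linear equation and are bounded by $1$, with coefficients holomorphic on one fixed domain. The cancellations that make cumulants small are then inherited from $z=0$ by analyticity. As a by-product, $\Omega$ contains the Guionnet–Novak domain for every $K$.

**Borrowed ideas.** The loop equation for products of traces, rooted at one letter, and its control by Catalan numbers come from Chatterjee's work on lattice gauge theory [Ch]. Chatterjee and Jafarov [CJ] carried that method to all orders, with an order-dependent threshold. Cao, Nissim and Sheffield [CNS] treat the equation as a linear fixed-point problem and single out the merging term as the obstacle to contraction.

Exponential weights in the degree appear in [GN]. Dividing a fixed loss of weight into equal steps is Ovsyannikov's device from the abstract Cauchy–Kovalevskaya theorem. The bijection in Section 4 is due to [B], where the substitution $A\mapsto A\otimes\mathrm{Id}$ also appears.

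Related expansions in other settings are in [PS] (Hermitian models), [CN] (smooth potentials, as formal series in the couplings) and [Le] (heat-kernel lattice gauge theory, with an order-independent threshold).

Beyond textbook facts, the only result we use without proof is Weingarten's formula for Haar measure, in the form (9)–(10) below.

## 3. Expanding the moments

From now on $\|A_i\|\le1$, so $|\operatorname{tr}w|\le1$ for every word $w$.

### The loop equation

Introduce a commuting variable $[w]$ for each word $w$ up to cyclic rotation, and extend $[\,\cdot\,]$ linearly to polynomials. A *monomial* is a finite product $s$ of these variables. Its degree $|s|$ is the sum of the degrees of its words.

We define $\mathbb E_zs$ by substituting $\operatorname{tr}w$ for $[w]$. If $|s|=0$, this substitution gives a constant, which we call $\operatorname{ev}(s)$. If $|s|>0$, we put $\operatorname{ev}(s)=0$.

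For a unitary letter $v$ and a word $q$, let
$$
D_vq=\sum_{q=xvy}vyx-\sum_{q=xv^{-1}y}yxv^{-1},
$$
and extend $D_v$ linearly. Thus $D_vq$ is a signed sum of at most $|q|$ words of degree $|q|$.

For each monomial $s$ of positive degree, fix once and for all a way of writing $s=[w][w_1]\cdots[w_r]$ in which $w$ begins with a unitary letter $v$. Define
$$
T_zs=\Big(\sum_{w=vxv^{-1}y}[x][y]-\sum_{w=vxvy}[vx][vy]-[w\,D_vV_z]\Big)\prod_{j=1}^r[w_j],
$$
$$
Js=-\sum_{j=1}^r[w\,D_vw_j]\prod_{i\ne j}[w_i].
$$
For $|s|=0$ put $T_zs=Js=0$. The linear operators $T_z$ and $J$ depend on neither $N$ nor $A$.

**Lemma 1.** *If $Z(z)\neq0$, then for every monomial $s$,*
$$
\mathbb E_z(1-T_z)s=\operatorname{ev}(s)+N^{-2}\,\mathbb E_zJs. \tag{3}
$$

*Proof.* This is trivial if $|s|=0$. Otherwise, for skew-Hermitian $X$, let $\partial_X$ be the derivative at $t=0$ along the flow $v\mapsto e^{tX}v$, $v^{-1}\mapsto v^{-1}e^{-tX}$. This flow is a left or right translation of one unitary matrix, so it preserves $dU$. Hence
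$$
\int\partial_X\Big(\operatorname{Tr}(Xw)\,\prod_j\operatorname{tr}w_j\;e^{N\operatorname{Tr}V_z}\Big)\,dU=0. \tag{4}
$$
Let $X$ run over an orthonormal basis of the skew-Hermitian matrices. For all matrices $B,B'$,
$$
\sum_X\operatorname{Tr}(XBXB')=-\operatorname{Tr}B\operatorname{Tr}B',\qquad
\sum_X\operatorname{Tr}(XB)\operatorname{Tr}(XB')=-\operatorname{Tr}(BB').
$$
The first identity gives
$$
N^{-2}\sum_X\partial_X\operatorname{Tr}(Xw)=-\operatorname{tr}w-\sum_{w=vxvy}\operatorname{tr}(vx)\operatorname{tr}(vy)+\sum_{w=vxv^{-1}y}\operatorname{tr}x\operatorname{tr}y.
$$
Here $-\operatorname{tr}w$ comes from the first letter of $w$, and we used $\operatorname{tr}(vxv^{-1})=\operatorname{tr}x$. Since $\partial_X\operatorname{Tr}q=\operatorname{Tr}(XD_vq)$, the second identity gives
$$
N^{-2}\sum_X\operatorname{Tr}(Xw)\,\partial_X(N\operatorname{Tr}V_z)=-\operatorname{tr}(wD_vV_z),
$$
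$$
N^{-2}\sum_X\operatorname{Tr}(Xw)\,\partial_X\operatorname{tr}w_j=-N^{-2}\operatorname{tr}(wD_vw_j).
$$
Sum (4) over $X$, divide by $N^2Z(z)$, and apply the product rule. ∎

### Two estimates

Let $\omega(0)=1$ and $\omega(d)=2^{d-1}\mathrm{Cat}_{d-1}$ for $d\ge1$, where $\mathrm{Cat}_j=\frac1{j+1}\binom{2j}j$. For $d\ge 1$,
$$
\frac{8d^2}{(d+1)^2}\le\frac{\omega(d+1)}{\omega(d)}=\frac{8d-4}{d+1}\le8.
$$
So $\omega$ is nondecreasing, and $\omega(b)\ge8^{b-1}/b^2$ for $b\ge1$. Together with the Catalan recursion, this gives, for $d,b\ge1$,
$$
\sum_{j=1}^{d-1}\omega(j)\,\omega(d-j)\le\tfrac12\,\omega(d),\qquad
\omega(d+b)\le8^b\omega(d)\le8b^2\,\omega(b)\,\omega(d). \tag{5}
$$

For $0\le\theta\le\frac13$, give the monomial $s=\prod_j[w_j]$ the weight
$$
\|s\|_\theta=e^{\theta|s|}\prod_j\omega(|w_j|)\ \ge1.
$$
Let $\mathcal B_\theta$ be the Banach space of formal sums $f=\sum_sf_s\,s$ with $\|f\|_\theta=\sum_s|f_s|\,\|s\|_\theta<\infty$. These spaces decrease as $\theta$ increases. They are weighted $\ell^1$ spaces, so a bound on a linear map need only be checked on monomials.

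**Lemma 2.** *Let $z\in\Omega$ and $0\le\theta\le\frac13$. Then*
$$
\|T_zf\|_\theta\le\tfrac34\|f\|_\theta,
\qquad\text{and}\qquad
\|Jf\|_{\theta-\delta}\le11\,\delta^{-3}\|f\|_{\theta}\quad\text{for }0<\delta\le\theta.
$$

*Proof.* Take $s=[w][w_1]\cdots[w_r]$ as above, and let $d=|w|\ge1$.

For $1\le j\le d-1$, the $(j+1)$-st unitary letter of $w$ contributes at most one term to the first two sums in $T_zs$. That term replaces $w$ by two words of degrees $(j,d-j)$ or $(j-1,d-j-1)$. By (5) and the monotonicity of $\omega$, these terms have total norm at most $\frac12\|s\|_\theta$.

The polynomial $wD_vq_i$ is a signed sum of at most $|q_i|$ words of degree $d+|q_i|$. By (5), replacing $w$ by one of them multiplies the weight by at most $(8e^\theta)^{|q_i|}\le12^{|q_i|}$. Since $z\in\Omega$, the potential contributes at most $\frac14\|s\|_\theta$. This proves the first bound.

The $j$-th term of $Js$ is a signed sum of at most $|w_j|$ monomials, each of degree $|s|$. By (5), each has weight at most $8|w_j|^2$ times that of $s$. Therefore
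$$
\|Js\|_{\theta-\delta}\le8|s|^3\|s\|_{\theta-\delta}=8|s|^3e^{-\delta|s|}\|s\|_\theta\le8\Big(\frac3{e\delta}\Big)^3\|s\|_\theta\le11\,\delta^{-3}\|s\|_\theta.\qquad∎
$$

### The geometric series

By Lemma 2, for $z\in\Omega$ the operator
$$
R_z=(1-T_z)^{-1}=\sum_{j\ge0}T_z^j
$$
has norm at most $4$ on every $\mathcal B_\theta$. It is holomorphic in $z$, because $T_z$ is affine in $z$ and the series converges uniformly on $\Omega$.

Descending from $\theta=\frac13$ to $\theta=0$ in $h$ steps of size $\delta=\frac1{3h}$, we get
$$
\|(JR_z)^hf\|_0\le\big(44\,(3h)^3\big)^h\|f\|_{1/3}\le(11h)^{3h}\|f\|_{1/3}. \tag{6}
$$
The total loss in $\theta$ does not depend on $h$. This is why one domain $\Omega$ serves for all orders.

The functional $\operatorname{ev}$ has norm at most $1$ on $\mathcal B_0$. So for $f\in\mathcal B_{1/3}$ and $h\ge0$, the function
$$
\lambda_h(f;z)=\operatorname{ev}\big(R_z(JR_z)^hf\big)
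$$
is holomorphic on $\Omega$ and bounded by $4(11h)^{3h}\|f\|_{1/3}$, with $0^0=1$. It depends on $N$ and $A$ only through $\operatorname{ev}$.

When $Z(z)\ne0$, the functional $\mathbb E_z$ on $\mathcal B_0$ has norm at most
$$
\kappa(z)=\frac1{|Z(z)|}\int\big|e^{N\operatorname{Tr}V_z}\big|\,dU\ \ge1.
$$
If $\operatorname{Tr}V_z$ is real, then $Z(z)>0$ and $\kappa(z)=1$.

**Proposition 3.** *Let $z\in\Omega$ with $Z(z)\ne0$, let $f\in\mathcal B_{1/3}$, and let $H\ge1$. Then*
$$
\Big|\mathbb E_zf-\sum_{h<H}N^{-2h}\lambda_h(f;z)\Big|\le\kappa(z)\,(11H)^{3H}\,\|f\|_{1/3}\,N^{-2H}.
$$

*Proof.* By continuity, (3) holds on $\mathcal B_\theta$ for every $\theta\in(0,\frac13]$. Applying it to $R_zf$ gives
$$
\mathbb E_zf=\operatorname{ev}(R_zf)+N^{-2}\,\mathbb E_z(JR_zf),\qquad f\in\mathcal B_\theta. \tag{7}
$$
If $f\in\mathcal B_{1/3}$, Lemma 2 shows that $(JR_z)^hf\in\mathcal B_\theta$ for all $h$ and all $\theta<\frac13$. So we may iterate (7) $H$ times. The remainder is $N^{-2H}\mathbb E_z(JR_z)^Hf$, which we bound by (6). ∎

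## 4. The Haar case

**Proposition 4.** *If $\mathbf P$ has total degree $d$ and $N\ge d$, then*
$$
\operatorname{cum}_0(\operatorname{tr}P_1,\dots,\operatorname{tr}P_l)=\sum_{g\ge0}N^{-2(l-1+g)}\mathcal M_g(\mathbf P), \tag{8}
$$
*and the series converges absolutely.*

We use Weingarten's formula [Co, CS]. For disjoint sets of integers $S^+,S^-$ of size at most $N$,
$$
\int_{\mathbb U(N)}\prod_{i\in S^+}U_{x_iy_i}\prod_{i\in S^-}(U^{-1})_{x_iy_i}\,dU
=\sum_\rho\operatorname{Wg}(\rho^2|_{S^+})\prod_{i\in S^+\cup S^-}\mathbf 1_{x_i=y_{\rho(i)}}, \tag{9}
$$
where $\rho$ runs over the permutations of $S^+\cup S^-$ that exchange $S^+$ and $S^-$. For a permutation $\pi$ of $S^+$, the Weingarten function is given by the absolutely convergent series [No, MN]
$$
\operatorname{Wg}(\pi)=\sum_{r\ge0}\ \sum_{\tau_1\cdots\tau_r=\pi}(-1)^rN^{-|S^+|-r}. \tag{10}
$$
The inner sum is over *monotone* factorizations: the $\tau_t=(i_t\,j_t)$ are transpositions of $S^+$, and $\max(i_t,j_t)$ is nondecreasing in $t$.

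*Proof of Proposition 4.*

**Step 1: encoding the maps.** Take a map satisfying (M1) and (M2), and fix a colour $c$. At each black vertex, join each ingoing half-edge $h$ to the outgoing half-edge $\sigma h$. This splits the edges of colour $c$ into directed paths, which we call *strands*.

Vertex numbers increase along a strand, so no strand is closed and none visits a black vertex twice. Thus one strand starts at each $i\in I_c^+$, and it ends at some $\beta(i)\in I_c^-$, where $\beta$ is a bijection. Its outgoing half-edges are $i,\varphi i,\varphi^2i,\dots$, so they all have label $i$.

Two distinct strands $i,j$ pass through black vertex $t$. Put $\tau_t=(i\,j)$. The value of this vertex is $\max(i,j)$, so (M3) says that the sequence $\tau_1,\dots,\tau_{r_c}$ is monotone.

Conversely, choose for each colour a bijection $\beta:I_c^+\to I_c^-$ and a sequence of transpositions of $I_c^+$. These data come from exactly one map satisfying (M1) and (M2). Indeed, strand $i$ must run from $i$ to $\beta(i)$ through the vertices $t$ with $\tau_t(i)\ne i$, in increasing order. The cyclic order at a vertex with $\tau_t=(i\,j)$ must be $(i_{\rm in}\ i_{\rm out}\ j_{\rm in}\ j_{\rm out})$, which is symmetric in $i$ and $j$.

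**Step 2: the faces.** Put $\rho=\gamma^{-1}\bar\varphi$. Thus $\rho(i)$ is the half-edge by which the face boundary leaving along $i$ first arrives at a white vertex.

For $i\in I_c^+$, this boundary follows strand $i$, so $\rho(i)=\beta(i)$. The boundary leaving along $\beta(i)$ starts backwards along strand $i$. It changes strand at every black vertex it meets, because $\sigma(i_{\rm out})=j_{\rm in}$, and it meets these vertices in decreasing order. Hence
$$
\rho(\beta(i))=\tau_1\cdots\tau_{r_c}(i).
$$
So a map of unitary type on $\mathbf P$ is the same thing as a permutation $\rho$ of $I$ that exchanges $I_c^+$ and $I_c^-$ for each $c$, together with a monotone factorization of each $\rho^2|_{I_c^+}$. Under this correspondence $\bar\varphi=\gamma\rho$.

**Step 3: moments.** Write
$$
\prod_j\operatorname{Tr}P_j=\sum_{x,y}\prod_{i\in I}(M_i)_{y_{\gamma^{-1}(i)}\,x_i}\,(v_i)_{x_iy_i},
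$$
and apply (9) to each of the $n$ unitary matrices. The constraint $x_i=y_{\rho(i)}$ identifies the column index of $M_i$ with the row index of $M_{\gamma\rho(i)}$. Summing over the indices therefore gives one unnormalized trace for each cycle of $\gamma\rho$. By (10), Step 2 and (2),
$$
\mathbb E_0\prod_{j=1}^l(N\operatorname{Tr}P_j)=\sum_{\mathcal C}N^{l+F-d/2-r}\operatorname{wt}(\mathcal C)=\sum_{\mathcal C}N^{\chi(\mathcal C)}\operatorname{wt}(\mathcal C). \tag{11}
$$
The sum runs over all maps of unitary type on $\mathbf P$ and converges absolutely.

**Step 4: cumulants.** The components of a map give a partition of $\{1,\dots,l\}$ and, after order-preserving renumbering, a connected map of unitary type on each block. Conversely, such data determine the map. Indeed, black vertices in different components have different values, so their numberings can be interleaved in exactly one way that satisfies (M3).

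The quantity $N^\chi\operatorname{wt}$ is multiplicative over components. So (11) is the moment–cumulant relation, and
$$
\operatorname{cum}_0(N\operatorname{Tr}P_1,\dots,N\operatorname{Tr}P_l)=\sum_{\mathcal C\text{ connected}}N^{\chi(\mathcal C)}\operatorname{wt}(\mathcal C)=\sum_{g\ge0}N^{2-2g}\mathcal M_g(\mathbf P).
$$
Divide by $N^{2l}$. ∎

## 5. Proof of the theorem

Let $G(z)=\operatorname{cum}_z(\operatorname{tr}P_1,\dots,\operatorname{tr}P_l)$. The quantity to be expanded is $N^{2l-2}G(z)$.

**Step 1: an expansion exists.** By (1), $G$ is a fixed polynomial of degree $l$ in the moments $\mathbb E_zf_S$, where $f_S=\prod_{j\in S}[P_j]$. In this polynomial, replace each moment by the formal series $\sum_h x^h\lambda_h(f_S;z)$, and let $b_h(z)$ be the coefficient of $x^h$ in the result.

Each $b_h$ is holomorphic on $\Omega$ and bounded in terms of $h$, $l$ and the $|P_j|$. It depends on $N$ and $A$ only through $\operatorname{ev}$. Multiplying out the expansions of Proposition 3 gives
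$$
\Big|G(z)-\sum_{h<H}N^{-2h}b_h(z)\Big|\le C_H\,\kappa(z)^l\,N^{-2H}\qquad(z\in\Omega,\ Z(z)\ne0), \tag{12}
$$
where $C_H$ depends only on $H$, $l$ and the $|P_j|$.

**Step 2: Taylor coefficients.** Fix $0<\eta\le1/k$ such that the closed polydisc of radius $\eta$ lies in $\Omega$. If $\|z\|_\infty\le\eta N^{-2}$, then $|N\operatorname{Tr}V_z|\le1$. Since $\cos1>\frac12$, it follows that
$$
\operatorname{Re}e^{N\operatorname{Tr}V_z}\ge\tfrac12\big|e^{N\operatorname{Tr}V_z}\big|.
$$
On this small polydisc, therefore, $Z\ne0$, $G$ is holomorphic, and $\kappa\le2$.

Write $G_{\mathbf m}$ and $b_{h,\mathbf m}$ for the coefficients of $z^{\mathbf m}$ in $G$ and $b_h$, and let $|\mathbf m|=\sum_im_i$. Cauchy's estimate applied to (12) gives
$$
\Big|G_{\mathbf m}-\sum_{h<H}N^{-2h}b_{h,\mathbf m}\Big|\le2^lC_H\,\eta^{-|\mathbf m|}\,N^{-2(H-|\mathbf m|)}. \tag{13}
$$
On the other hand, (1) gives
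$$
G(z)=\partial_{t_1}\cdots\partial_{t_l}\big|_{t=0}\log\mathbb E_0\exp\Big(N^2\sum_iz_i\operatorname{tr}q_i+\sum_jt_j\operatorname{tr}P_j\Big).
$$
So $\mathbf m!\,G_{\mathbf m}$ is $N^{2|\mathbf m|}$ times the Haar cumulant of the normalized traces of the $|\mathbf m|+l$ words $(\mathbf q^{\mathbf m},\mathbf P)$. If $N$ is at least their total degree, Proposition 4 yields
$$
G_{\mathbf m}=\frac1{\mathbf m!}\sum_{g\ge0}N^{-2(l-1+g)}\mathcal M_g(\mathbf q^{\mathbf m},\mathbf P). \tag{14}
$$

**Step 3: identification.** Fix $N$, $A$ and $\mathbf m$. Apply (13) and (14) in dimension $jN$ to the matrices $A_i\otimes\mathrm{Id}_j$. These have the same norms and normalized traces of words as the $A_i$. Hence $b_{h,\mathbf m}$ and $\mathcal M_g(\mathbf q^{\mathbf m},\mathbf P)$ do not depend on $j$. With $x=(jN)^{-2}$ and $j\to\infty$, we obtain
$$
\frac1{\mathbf m!}\sum_{g\ge0}x^{l-1+g}\mathcal M_g(\mathbf q^{\mathbf m},\mathbf P)=\sum_{h<H}x^hb_{h,\mathbf m}+O\big(x^{H-|\mathbf m|}\big).
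$$
The left side is a power series in $x$ with positive radius of convergence. So the coefficients of $x^h$ on the two sides agree for $h<H-|\mathbf m|$. Since $H$ is arbitrary,
$$
b_{h,\mathbf m}=0\quad(h<l-1),\qquad b_{l-1+g,\mathbf m}=\frac1{\mathbf m!}\mathcal M_g(\mathbf q^{\mathbf m},\mathbf P)\quad(g\ge0).
$$

The domain $\Omega$ is a union of open polydiscs centred at $0$. The Taylor series of the holomorphic function $b_h$ therefore converges absolutely to $b_h$ throughout $\Omega$. Hence, on $\Omega$,
$$
b_0=\dots=b_{l-2}=0,\qquad b_{l-1+g}(z)=\mathcal M_g(\mathbf P;z).
$$
This proves part 1. For part 2, take $H=l+g$ in (12), use $\kappa(z)=1$, and multiply by $N^{2l-2}$. ∎

**Remark.** The reality of $\operatorname{Tr}V_z$ was used only in the last line. For any $z\in\Omega$ with $Z(z)\ne0$, part 2 holds with $C\kappa(z)^l$ in place of $C$.

## References

[B] T. Buc-d'Alché, *Topological expansion of unitary integrals and maps*, Ann. Inst. Henri Poincaré D 13 (2026), 1–79. Section numbers refer to arXiv:2304.12785.

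[CGM] B. Collins, A. Guionnet, E. Maurel-Segala, *Asymptotics of unitary and orthogonal matrix integrals*, Adv. Math. 222 (2009), 172–215.

[Ch] S. Chatterjee, *Rigorous solution of strongly coupled SO(N) lattice gauge theory in the large N limit*, Comm. Math. Phys. 366 (2019), 203–268.

[CJ] S. Chatterjee, J. Jafarov, *The 1/N expansion for SO(N) lattice gauge theory at strong coupling*, arXiv:1604.04777.

[CN] B. Collins, M. Nagatsu, *Smooth multi-trace statistics of classical ensembles: large N expansions, cumulants, and matrix integrals*, arXiv:2602.04614.

[CNS] S. Cao, R. Nissim, S. Sheffield, *Expanded regimes of area law for lattice Yang–Mills theories*, arXiv:2505.16585.

[Co] B. Collins, *Moments and cumulants of polynomial random variables on unitary groups, the Itzykson–Zuber integral, and free probability*, Int. Math. Res. Not. (2003), 953–982.

[CS] B. Collins, P. Śniady, *Integration with respect to the Haar measure on unitary, orthogonal and symplectic group*, Comm. Math. Phys. 264 (2006), 773–795.

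[GN] A. Guionnet, J. Novak, *Asymptotics of unitary multimatrix models: the Schwinger–Dyson lattice and topological recursion*, J. Funct. Anal. 268 (2015), 2851–2905; arXiv:1401.2703.

[Le] T. Lemoine, *The heat-kernel master field on $\mathbb Z^d$ at strong coupling*, arXiv:2606.28945.

[LZ] S. Lando, A. Zvonkin, *Graphs on Surfaces and Their Applications*, Springer, 2004.

[MN] S. Matsumoto, J. Novak, *Jucys–Murphy elements and unitary matrix integrals*, Int. Math. Res. Not. (2013), 362–397.

[No] J. Novak, *Jucys–Murphy elements and the unitary Weingarten function*, Banach Center Publ. 89 (2010), 231–235.

[PS] F. Parraud, K. Schnelli, *The free energy of matrix models*, arXiv:2310.12948.
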